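\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\ex{{\rm ex}}
\def\tr{{\rm tr}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{\bf The exact stability threshold for graphs without 4-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi showed that, for $q\geq14$, a $C_4$-free graph on $q^2+q+1$ vertices has at most $\frac12q(q+1)^2$ edges. He, Ma and Yang later showed that, for large even $q$, any such graph within $(\frac12-o(1))q$ edges of this bound lies in a polarity graph. We show that the conclusion holds within $q-3$ edges of the bound, and that this is best possible, for every large prime power $q$, odd or even, such that $q-1$ is not a square. The proof rests on a completion theorem that applies to all large $q$ and at any distance $O(q)$ from the bound.
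\end{abstract}

\section{Introduction}

Call a finite graph, possibly with loops, \emph{linear} if any two distinct vertices have at most one common neighbour. A vertex with a loop is its own neighbour, and the degree of a vertex is its number of neighbours. A \emph{$C_4$-free graph} is a linear graph without loops, and the \emph{Tur\'an number} $\ex(n,C_4)$ is the maximum number of edges in a $C_4$-free graph on $n$ vertices. A $(q+1)$-regular linear graph on $q^2+q+1$ vertices is the same thing as a projective plane of order $q$ with a polarity, and deleting its loops gives a \emph{polarity graph of order $q$}.

Baer \cite{Baer} proved that there are always at least $q+1$ loops to delete, so a polarity graph has at most $\frac12q(q+1)^2$ edges. This number is attained for each prime power $q$ \cite{Brown,ERS}, and F\"uredi \cite{Fur83,Fur96} proved that
$$\ex(q^2+q+1,C_4)\leq\tfrac12q(q+1)^2\quad\mbox{for all } q\geq14.$$

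The corresponding stability problem asks how far below this bound one can go before meeting a $C_4$-free graph that lies in no polarity graph of order $q$. For large even $q$, He, Ma and Yang showed that one can go $0.2q-1$ edges below it \cite{HMY1}, and then improved this to $(\frac12-o(1))q$ \cite{HMY2}. They noted that their method cannot pass $\frac12q$, and that the conclusion fails at $q-2$. Here we close this gap, for odd as well as even orders.

Call an integer $q$ \emph{ordinary} if $q\not\equiv2\pmod4$ and neither $q-1$ nor $q+1$ is a square. A prime power greater than $8$ is ordinary unless it has the form $x^2+1$.

\begin{theorem}\label{Stab}
Let $q$ be a sufficiently large ordinary integer. Every $C_4$-free graph on $q^2+q+1$ vertices with at least $\frac12q(q+1)^2-q+3$ edges is a subgraph of a polarity graph of order $q$.
\end{theorem}

\begin{theorem}\label{Super}
Let $q$ be a sufficiently large ordinary integer. Every simple graph on $q^2+q+1$ vertices with $\frac12q(q+1)^2+1$ edges contains at least $q-1$ cycles of length $4$.
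\end{theorem}

Both theorems are best possible whenever $q$ is a prime power. Theorem \ref{Super} concerns a problem of Erd\H{o}s and Simonovits \cite{ES}, and was proved for large even $q$ in \cite{HMY1}. Theorem \ref{Stab} also lowers F\"uredi's bound by $q-2$ for each large ordinary $q$ that is not the order of a projective plane.

The proofs in \cite{HMY1,HMY2} use embedding theorems for partial projective planes. We replace these with the following result, which needs no arithmetic condition on $q$.

\begin{theorem}\label{Complete}
For each $C$ there is a $b$ such that the following holds for all sufficiently large integers $q$. Let $G$ be a linear graph on $n$ vertices, where $|n-(q^2+q+1)|\leq C$, whose degree sum is at least $(q+1)n-Cq$. Then there is a set $B$ of at most $b$ vertices such that $G-B$ is a subgraph of a $(q+1)$-regular linear graph on at most $q^2+q+b$ vertices.
\end{theorem}

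Section \ref{prelimSec} sets up the matrix identity on which our arguments depend, and Section \ref{completeSec} proves Theorem \ref{Complete}. The regular graph produced by that theorem need not come from a plane, and in Section \ref{loopSec} we use eigenvalues to restrict the other possibilities. We prove Theorems \ref{Stab} and \ref{Super} in Section \ref{stabSec}, and give two further applications in Section \ref{exactSec}.

\section{Notation and preliminary results}\label{prelimSec}

Throughout, $q$ is a sufficiently large integer and asymptotic notation refers to $q\rightarrow\infty$, with implied constants depending only on the fixed parameters $C$ and $L$.

Let $G$ be a graph, possibly with loops, with vertex set $V$ and adjacency matrix $A$. We write $N(v)$ for the neighbourhood of $v$ and $e(G)$ for the number of edges that are not loops. Define
$$r=|V|-(q^2+q+1),\qquad f(v)=q+1-|N(v)|,\qquad f(S)=\sum_{v\in S}f(v).$$
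As in \cite{MY}, we call $f(v)$ the \emph{deficiency} of $v$. Let $D$ be the matrix with zero diagonal and with $D_{uv}=1-|N(u)\cap N(v)|$ for $u\neq v$, and put $D(v,S)=\sum_{x\in S}D_{vx}$. Then $G$ is linear exactly when $D$ is nonnegative. In that case $D$ is the adjacency matrix of a simple graph, the \emph{leave} of $G$, and we write $D(v)$ for the neighbourhood of $v$ in the leave. We often use the fact that, in a linear graph, the sets $N(t)\setminus\{v\}$ for $t\in N(v)$ are pairwise disjoint.

If $F$ is the diagonal matrix of deficiencies and $J$ is the all-ones matrix, then
\begin{equation}\label{gram}
A^2=qI+J-F-D.
\end{equation}
This is the Gram matrix from Bose's proof of Fisher's inequality \cite{Bose}, corrected by the leave as in Horsley's treatment of packings \cite{Hor}. Because our incidence matrix $A$ is symmetric, it commutes with the right hand side.

\begin{lemma}\label{Ident}
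The following hold for all $u,v\in V$.
\begin{itemize}
\item[(a)] $D(v,V)=r+qf(v)+f(N(v))$.
\item[(b)] $D(v,N(u))=D(u,N(v))+(f(v)-f(u))(1-A_{uv})$.
\item[(c)] If $G$ is linear, $f$ is nonnegative and $u\neq v$, then
$$|D(u)\cap D(v)|\leq qD_{uv}+r+f(u)f(v)+f(N(u))+f(N(v)).$$
\end{itemize}
\end{lemma}

\begin{proof}
Taking row sums in \eqref{gram} gives (a), and comparing the $uv$ entries of $A(J-F-D)$ and $(J-F-D)A$ gives (b). For (c), note that by \eqref{gram},
$$\sum_{t\in N(u)}D(v,N(t))=(A^2D)_{uv}=(q-f(u))D_{uv}+|D(v)|-|D(u)\cap D(v)|.$$
At least $q-f(u)$ vertices $t\in N(u)$ are not adjacent to $v$, and by (b) each contributes at least $f(v)-f(t)$. So the sum is at least $(q-f(u))f(v)-f(N(u))$, and the result follows from (a).
\end{proof}

By (a), a vertex $v$ of a linear graph has $f(v)\geq0$ whenever $r+f(N(v))<q$.

\section{Completing linear graphs}\label{completeSec}

Let $\eta=\frac1{100}$. For a constant $L\geq1$, call a linear graph \emph{$L$-tame} if $|r|\leq L$, $f(V)\leq Lq$ and, for each vertex $v$,
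$$0\leq f(v)\leq\frac{\eta q}{16L}\qquad\mbox{and}\qquad f(N(v))\leq\eta q.$$
We first make our graph tame by deleting vertices. We then restore its missing edges, and finally its missing vertices.

\begin{lemma}\label{Clean}
Let $G$ be a linear graph with $|r|\leq C$ and $f(V)\leq Cq$. Then $\sum_v|f(v)|=O(q)$, and there are $L=O(1)$ and a set $B$ of at most $L$ vertices such that $G-B$ is $L$-tame.
\end{lemma}

\begin{proof}
Summing Lemma \ref{Ident}(a) over $v$ gives $0\leq r|V|+(2q+1)f(V)-\sum_vf(v)^2$, so $\sum_vf(v)^2=O(q^2)$. Let $S=\{v:f(v)<0\}$, $\sigma=-f(S)$ and $f^+=\max(f,0)$. Then $\sigma=O(q^2)$ and $f^+(V)\leq\sigma+Cq$. By Lemma \ref{Ident}(a), $f^+(N(v))\geq(q-C)|f(v)|$ for $v\in S$. Since $G$ is linear,
\begin{equation}\label{neg}
(q-C)^2\sum_{v\in S}f(v)^2\leq\sum_vf^+(N(v))^2\leq f^+(V)^2+O(q^3)\leq\sigma^2+O(q^3).
\end{equation}
Note that $\sum_{v\in S}f(v)^2\geq\sigma$. If $\sigma\geq\frac12q^2$, then \eqref{neg} and the Cauchy--Schwarz inequality give $|S|\geq q^2-O(q)$. Then $f^+$ is supported on $O(q)$ vertices, so $f^+(V)^2=O(q^3)$, which contradicts \eqref{neg}. Hence $\sigma<\frac12q^2$, and now \eqref{neg} gives $\sigma=O(q)$. So $\sum_v|f(v)|\leq cq$ for an integer constant $c\geq\max(C,1)$.

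Let $k=400c$ and list the values of $|f|$ as $\phi_1\geq\phi_2\geq\cdots$. Because the harmonic series diverges, there is a $j=O(1)$ with $j\geq k^2$ and $j\phi_j\leq\eta q/100$. Let $B_1$ consist of the first $j-1$ vertices in the list, let $\phi$ equal $0$ on $B_1$ and $|f|$ elsewhere, and let $B_2=\{v:\phi(N(v))\geq\frac12\eta q\}$. Any $k$ neighbourhoods have total $\phi$-weight at most $cq+\binom k2\phi_j<2cq=\frac12k\eta q$, so $|B_2|<k$.

Take $B=B_1\cup B_2$ and $L=3j$, and note that $|B|\leq2j$. In $G-B$ we have $|r|\leq C+2j$, the total deficiency is at most $2cq+2j(q+1)$, each vertex has deficiency at most $\phi_j+2j$, and each neighbourhood has deficiency at most $\frac12\eta q+2j$. The last bound makes all deficiencies nonnegative, so $G-B$ is $L$-tame.
\end{proof}

\begin{lemma}\label{Edges}
Let $G$ be $L$-tame and let $Z=\{v:f(v)=0\}$. Edges and loops can be added to $G$ to give a linear graph $\hat G$ in which, for each vertex $v$,
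$$0\leq\hat f(v)\leq2L,\qquad\hat f(\hat N(v))\leq2\eta q,\qquad|\hat D(v)\cap Z|\leq6L(f(v)+4L).$$
\end{lemma}

\begin{proof}
Let $\delta=\eta/(16L)$ and $Z(v)=N(v)\cap Z$. Then $|Z(v)|\geq(1-2\eta)q$ for all $v$, and $|D(y)|\leq2\eta q$ for all $y\in Z$. Since $\sum_{y\in N(v)}f(N(y)\setminus\{v\})\leq Lq$, Lemma \ref{Ident}(a) shows that
\begin{equation}\label{half}
|D(y)|\leq f(v)+4L\quad\mbox{for more than $\tfrac12q$ vertices $y\in Z(v)$.}
\end{equation}
Also, by Lemma \ref{Ident}(b),
\begin{equation}\label{swap}
|N(s)\cap D(y)|=|D(s)\cap N(y)|\quad\mbox{for all $s,y\in Z$.}
\end{equation}

\noindent{\bf The new edges.} Let $w(u,v)=|Z(u)\cap D(v)|$. We claim that
\begin{equation}\label{key}
w(u,v)\leq|D(y)|\quad\mbox{for each $y\in Z(v)\setminus D(u)$.}
\end{equation}
Indeed, if $s\in Z(u)\cap D(v)$, then $v\in D(s)\cap N(y)$, so $D(y)$ meets $N(s)\setminus\{u\}$ by \eqref{swap}. These sets are disjoint for different $s$.

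Let $K(v)=\{u:w(u,v)>2\eta q\}$. If $u\in K(v)$, then $Z(v)\subseteq D(u)$ by \eqref{key}. Hence $v\in K(u)$ and $Z(u)\subseteq D(v)$, and in particular $u\notin N(v)$. If $u\notin K(v)$, then $w(v,u)\leq2\eta q$, so \eqref{half} and \eqref{key} give $w(u,v)\leq f(v)+4L$. Form $\hat G$ by joining each $v$ to every vertex of $K(v)$.

\smallskip\noindent{\bf The degrees.} Fix $v$, let $k=|K(v)|$, and choose $s\in Z(v)$ with $|D(s)|\leq f(v)+4L$. Then $K(v)\subseteq D(s)$, so $k\leq f(v)+4L\leq\eta q$ and $\hat f(v)\geq-4L$. Each $y\in D(v)\cap Z$ has $v\in N(s)\cap D(y)$, so by \eqref{swap} it lies in $N(u)$ for some $u\in D(s)$. It follows that at most
\begin{equation}\label{left}
(\hat f(v)+4L)(f(v)+4L)
\end{equation}
vertices of $D(v)\cap Z$ lie outside $\bigcup_{u\in K(v)}N(u)$. As $|V\setminus Z|\leq Lq$, we obtain
$$qf(v)-L\leq|D(v)|\leq Lq+k(q+1)+(\hat f(v)+4L)\eta q,$$
and so $\hat f(v)\leq2L$. The $k$ sets $Z(u)$ for $u\in K(v)$ lie in $D(v)$ and pairwise share at most one vertex. Thus $k(1-3\eta)\leq f(v)+2\eta$, which gives $k\leq2f(v)$. Therefore $\hat f(\hat N(v))\leq\eta q+4L\delta q\leq2\eta q$. If $\hat G$ is linear, then $\hat f$ is nonnegative, and \eqref{left} gives the last inequality of the lemma.

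\smallskip\noindent{\bf Linearity.} Suppose that some row of $\hat D$ has a negative entry. Choose such a row $y$ with $p=f(y)$ as small as possible, and let $\hat D_{yx}=-h$ be its least entry.

Suppose first that $p=0$. Then $\hat N(y)=N(y)$, so $N(y)$ contains some $u\in K(x)$. Hence $y\in Z(u)\subseteq D(x)$, so $N(y)$ misses $N(x)$ and must contain two vertices of $K(x)$. Both lie in $D(s)$ for each $s\in Z(x)$, so $D(y)$ meets $N(s)\setminus\{x\}$ by \eqref{swap}. This gives $|D(y)|\geq|Z(x)|$, a contradiction.

Now suppose that $p\geq1$. The vertices $t\in N(x)$ with $f(t)<p$ have nonnegative rows in $\hat D$, so the corresponding sets $\hat N(t)\setminus\{x\}$ are pairwise disjoint. Let $T$ consist of those of them with $y\notin\hat N(t)$. Then $q-\delta q-\eta q/p\leq|T|\leq q+1$. Using Lemma \ref{Ident}(b) in $\hat G$, and $-4L\leq\hat f(y)\leq\min(p,2L)$, we have
$$\sum_{t\in T}\hat D(y,\hat N(t))\geq|T|\hat f(y)-f(N(x))\geq q\hat f(y)-3\eta q.$$
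Let $\nu$ be the sum of the absolute values of the negative entries in row $y$. By disjointness and Lemma \ref{Ident}(a), the same sum is at most
$$-h|T|+\hat D(y,V)+\nu\leq-h|T|+q\hat f(y)+3\eta q+\nu.$$
Hence
\begin{equation}\label{nu}
(1-2\eta)hq\leq6\eta q+\nu.
\end{equation}
By the choice of $y$, negative entries occur only in columns $z$ with $f(z)\geq p$. If $p\geq4L$, there are at most $\frac14q$ such columns and $\nu\leq\frac14hq$. If $p<4L$, we bound $\nu$ by the number of walks of length two in $\hat G$ that start at $y$, end at such a $z$, and use a new edge. At most $2p\cdot\eta q/p$ of these have only their first edge new, at most $2f(N(y))$ have only their second edge new, and at most $2p\cdot2\delta q$ have both edges new. So $\nu\leq5\eta q$. In either case \eqref{nu} fails.
\end{proof}

The missing vertices appear as large cliques in the leave, as the missing lines do in Bruck's completion theorem for nets \cite{Bruck}.

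\begin{proof}[{\bf Proof of Theorem \ref{Complete}}]
Use Lemma \ref{Clean} to obtain an $L$-tame graph $G-B$. Let $f_0$ be its deficiency function and let $P=\{v:f_0(v)>0\}$, so that $|P|\leq Lq$. Apply Lemma \ref{Edges} to $G-B$, and let $f$, $N$ and $D$ now refer to the resulting graph $G_1$.

Linearity gives $\sum_{v}\binom{|N(v)\cap P|}2\leq\binom{|P|}2$, so $\sum_{v\in P}f(N(v))\leq2L\sum_{v\in P}|N(v)\cap P|=O(q^{3/2})$. By Lemma \ref{Ident}(c), the sum of $|D(x)\cap D(y)|$ over distinct $x,y\in P$ with $D_{xy}=0$ is therefore $O(q^{5/2})$. Call $v\in P$ \emph{typical} if $f_0(v)\leq q^{3/4}$, $f(N(v))\leq q^{3/4}$, and at most $q^{7/4}$ pairs in $D(v)\cap P$ are nonadjacent in the leave. All but $O(q^{3/4})$ vertices of $P$ are typical.

Let $v$ be typical with $f(v)\geq1$, and let $Y=D(v)\cap P$. By Lemmas \ref{Ident}(a) and \ref{Edges}, $|Y|\geq qf(v)-O(q^{3/4})$. All but $O(q^{3/4})$ vertices $x\in Y$ are typical and have $|Y\setminus D(x)|\leq\frac14q$. Any two of these have at least $\frac13q$ common neighbours in the leave, so they are adjacent in it by Lemma \ref{Ident}(c). Thus $v$ lies in a clique of the leave of size at least $qf(v)-cq^{3/4}$, where $c$ is a constant. Lemma \ref{Ident}(c) also gives
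\begin{equation}\label{codeg}
|D(x)\cap D(y)|\leq(D_{xy}+5\eta)q\quad\mbox{for all distinct $x$ and $y$,}
\end{equation}
and hence $f(v)=1$.

Let $\mathcal X$ be the set of maximal cliques of the leave that have size at least $q-cq^{3/4}$. The union of two members of $\mathcal X$ contains a nonadjacent pair, so by \eqref{codeg} they share at most $5\eta q$ vertices. If they shared two vertices, then \eqref{codeg} would limit their union to $(1+5\eta)q+2$ vertices, which is impossible. So they share at most one. All members of $\mathcal X$ lie in $P$, and hence $|\mathcal X|=O(1)$.

For each $X\in\mathcal X$, add to $G_1$ a new vertex with neighbourhood $X$. The resulting graph $G_2$ is linear, and its positive deficiencies sum to $O(q^{3/4})$. So it has no negative deficiencies and is $L'$-tame for a constant $L'$. A second application of Lemma \ref{Edges} extends $G_2$ to a linear graph whose deficiencies are nonnegative and whose leave has maximum degree $O(q^{3/4})$. By Lemma \ref{Ident}(a), this graph is $(q+1)$-regular.
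\end{proof}

\section{Loops in regular linear graphs}\label{loopSec}

The leave of a $(q+1)$-regular linear graph is $r$-regular. In this section we treat $r\leq2$. The case $r=0$ is Baer's theorem, and the obstruction for $r=1$ is essentially that of Bose and Connor \cite{BC}. For $r=2$ we combine a trace argument with reduction modulo $2$, in the spirit of Kov\'acs' work on graphs of girth five \cite{Kov}.

\begin{lemma}\label{Nonsquare}
Let $q\geq3$ be an integer with $q\not\equiv2\pmod4$, and let $\zeta$ be a root of unity such that $\mu=\zeta+\zeta^{-1}$ is irrational. Then $q-\mu$ is not a square in $\mathbb Q(\mu)$.
\end{lemma}

\begin{proof}
Suppose that $q-\mu=\theta^2$ with $\theta\in\mathbb Q(\mu)$. Then $\theta\in\mathbb Z[\zeta]$.

If $4$ divides the order of $\zeta$, then $\{1,\zeta\}$ is a basis for $\mathbb Z[\zeta]$ over $\mathbb Z[\zeta^2]$, and the coefficient of $\zeta$ in any square is divisible by $2$. As $q-\mu=q-(1+\zeta^{-2})\zeta$, the number $\frac12(1+\zeta^{-2})$ is an algebraic integer. Its conjugates all have modulus less than $1$, so it is zero. Then $\mu=0$, a contradiction.

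Otherwise $\mu=\pm\nu$, where $\nu=\omega+\omega^{-1}$ and $\omega$ is a root of unity of odd order $m\geq5$. The automorphism $\tau:\omega\mapsto\omega^2$ of $\mathbb Z[\omega]$ satisfies $\tau(\theta)\equiv\theta^2\pmod2$, and so $\tau(q-\mu)\equiv(q-\mu)^2\pmod4$. Since $\tau(\nu)=\nu^2-2$, this says that
$$\nu^2-q\nu+\tbinom q2-1\equiv0\pmod2\ \mbox{ if $\mu=\nu$},\qquad q\nu+\tbinom q2+1\equiv0\pmod2\ \mbox{ if $\mu=-\nu$}.$$
The second congruence is false when $4$ divides $q$. In each remaining case $\omega$ is a root modulo $2$ of a monic integer polynomial of degree at most $4$. The first $\varphi(m)$ powers of $\omega$ are linearly independent modulo $2$, so $\varphi(m)\leq4$ and $m=5$. But then $q-\mu$ has norm $q^2\pm q-1$, which is not a square.
\end{proof}

\begin{lemma}\label{Loops}
Let $q$ be a sufficiently large ordinary integer and let $H$ be a $(q+1)$-regular linear graph on $q^2+q+1+r$ vertices with $a$ loops. Then $r\geq0$ and $r\neq1$. If $r\leq2$, then $a\geq q+1$.
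\end{lemma}

\begin{proof}
By the remarks above we may assume that $r\in\{1,2\}$. The matrices $A$, $D$ and $J$ commute. Let $E_\mu$ be the space of $\mu$-eigenvectors of $D$ that are orthogonal to the all-ones vector. It has a basis over $\mathbb Q(\mu)$, and $A^2=(q-\mu)I$ on it by \eqref{gram}. So, if $q-\mu$ is not a square in $\mathbb Q(\mu)$, the characteristic polynomial of $A$ on $E_\mu$ is a power of $x^2-(q-\mu)$. In that case $E_\mu$ has even dimension and $A$ has trace zero on it.

If $r=1$, the leave is a perfect matching and $\dim E_{-1}=\dim E_1+1$. This is impossible because neither $q-1$ nor $q+1$ is a square.

Suppose that $r=2$ and $a\leq q$. The leave is a union of cycles, so its eigenvalues have the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. As $\tr(A)=a\neq q+1$, Lemma \ref{Nonsquare} shows that $q-\mu=\theta^2$ for some $\mu\in\{-2,0,2\}$ and some positive integer $\theta$. This $\mu$ is unique, so the trace of $A$ on $E_\mu$ is $a-q-1$. Hence $\theta$ divides $q+1-a$, and
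$$\sum_v|N(v)\cap D(v)|=\tr(AD)=2(q+1)+\mu(a-q-1)\leq4(q+1).$$
If $v$ has no loop, then each vertex of $N(v)\setminus D(v)$ has exactly one neighbour in $N(v)$. So $|N(v)\cap D(v)|$ and the number of looped neighbours of $v$ have a sum congruent to $q+1$ modulo $2$.

If $q$ is even, then each vertex with no looped neighbour contributes to $\tr(AD)$. There are at least $q^2-(q+1-\theta)(q+1)$ such vertices, which is too many. If $q$ is odd, then each unlooped vertex with exactly one looped neighbour contributes, and there are at least $a(q+1-a)$ of these. From $a(q+1-a)\leq4(q+1)$ and $q+1-a\geq\theta$ we obtain $a\leq4$. Since $a\equiv\mu+1\pmod\theta$, it follows that $a=\mu+1$ is odd. But $a$ has the parity of the degree sum of $H$, which is even.
\end{proof}

\section{Stability}\label{stabSec}

We first account for the vertices deleted in Theorem \ref{Complete}.

\begin{lemma}\label{Map}
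Let $G$ be a $C_4$-free graph with $|r|\leq C$ and $f(V)\leq Cq$. There are a $(q+1)$-regular linear graph $H$, a map $\pi:V\rightarrow V(H)$, and a spanning subgraph $G_0$ of $G$ with $e(G)-o(q)$ edges, such that $\pi$ maps the edges of $G_0$ to distinct non-loop edges of $H$ and the numbers
$$s=|V|-|\pi(V)|\qquad\mbox{and}\qquad u=|V(H)|-|\pi(V)|$$
are $O(1)$. Let $a$ be the number of loops of $H$, and let $w$ be the number of non-loop edges of $H[\pi(V)]$ that are not images of edges of $G_0$. Then the following hold.
\begin{itemize}
\item[(a)] $f(V)=(s+u)q+a+2w+o(q)$.
\item[(b)] If $s\leq1$ and $w=o(q)$, then $\pi$ embeds $G$ in $H$ once $s$ suitable vertices of $G$ are deleted.
\item[(c)] If $s=0$, $u\leq3$ and $w=o(q)$, then $f(V)\geq\max(a-u,0)+u(q+1)-\binom{u+1}2$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $B$ and $H$ from Theorem \ref{Complete}, and let $\pi$ be the identity on $V\setminus B$. By Lemma \ref{Clean}, each vertex of $G$ has degree $O(q)$, and $H$ has $O(q)$ edges that are not in $G-B$.

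Let $z\in B$ and $X=N_G(z)\setminus B$, and put $m_t=|N_H(t)\cap X|$ for $t\in V(H)$. Each vertex of $G-B$ has at most one $G$-neighbour in $X$, so $\sum_t\max(m_t-1,0)=O(q)$. Let $\pi(z)$ be a vertex $t$ maximising $m_t$. For $t'\neq t$, there are at least $(m_{t'}-1)^2-1$ pairs with one vertex in $X\cap N_H(t)\setminus N_H(t')$ and the other in $X\cap N_H(t')\setminus N_H(t)$. Only $O(q)$ of them are in the leave of $H$, and the rest have distinct common neighbours in $H$. Hence $m_{t'}=O(q^{1/2})$. So $X\setminus N_H(t)$ contains at most $O(q)+\sum_{t'\neq t}\binom{m_{t'}}2=O(q^{3/2})$ pairs, and has size $O(q^{3/4})$.

Let $G_0$ consist of the edges of $G-B$ and the edges $zy$ with $z\in B$, $y\notin B$ and $y\in N_H(\pi(z))$. From the latter we omit the $O(1)$ edges for which $y$ is in $\pi(B)$ or is a common $G$-neighbour of two vertices with the same image. Then $G_0$ is as required, and
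$$2e(G)=(q+1)|V(H)|-a-2uq-2w+o(q),$$
which gives (a).

For (b), if $s=1$, let $z$ and $z'$ be the vertices with the same image, where $z$ has the larger degree in $G_0$, and delete $z'$. Identify the remaining vertices with their images. Each of them has at least $\frac13q$ remaining neighbours in $G_0$. Suppose that a remaining edge $xy$ of $G$ is not in $H$, where $y\neq z$ if $s=1$. All but $O(1)$ of the $G_0$-neighbours $c$ of $x$ have a common $H$-neighbour $c'$ with $y$, and distinct $c$ give distinct $c'$. With $O(1)$ further exceptions, $xcc'y$ is a path in $H[\pi(V)]$ whose inner vertices differ from $z$. Each edge is in $O(1)$ of these paths and $w=o(q)$, so one of them lies in $G$. Together with $xy$ it forms a $4$-cycle, a contradiction.

For (c), let $U=V(H)\setminus\pi(V)$. By (b), $G$ is a loopless subgraph of $H-U$. Linearity limits $\sum_{v\in U}|N_H(v)\cap U|$ to $1$, $3$ or $6$ when $u$ is $1$, $2$ or $3$. So at least $u(q+1)-\binom{u+1}2$ edges leave $U$. Each of these, and each loop outside $U$, contributes $1$ to $f(V)$.
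\end{proof}

The next lemma bounds what can be gained by attaching a new vertex to part of a polarity graph.

\begin{lemma}\label{Attach}
Let $H$ be a $(q+1)$-regular linear graph on $q^2+q+1$ vertices, and let $W$ be either $V(H)$ or $V(H)\setminus\{p\}$ for a vertex $p$. Let $X\subseteq W$, with $X\not\subseteq N(p)$ in the second case. Let $K$ be a set of non-loop edges of $H[W]$ such that no two vertices of $X$ have a common neighbour once $K$ and all loops are deleted from $H[W]$. Then $|X|\leq|K|+3$. If $W=V(H)$ or $p$ has a loop, then $|X|\leq|K|+2$.
\end{lemma}

\begin{proof}
Let $Y=X$ in the first case and $Y=X\setminus N(p)$ in the second. We use induction on $|X|$, and may assume that $|X|\geq3$. Suppose that $Y=\{y\}$. At most one vertex of $X\cap N(p)$ is adjacent to $y$, and each of the others is joined to $y$ by a path of length two in $H[W]$. These paths are edge-disjoint, so $|K|\geq|X|-2$.

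So assume that $|Y|\geq2$. If an edge of $K$ has exactly one end in $X$, we remove the edge from $K$ and that end from $X$, and apply induction. Otherwise, the common neighbour in $H$ of any distinct $x\in X$ and $y\in Y$ lies in $X$. The non-loop edges of $H[X]$ outside $K$ form a matching, and we write $x'$ for the partner of $x$ when it has one. Let $c$ be the number of components of the graph on $X$ formed by the edges of $K$. Then $|K|\geq|X|-c$, with strict inequality if this graph has a cycle. We may thus assume that $c\geq3$.

If $x\in X$ and $y\in Y$ are in different components, then the walk of length two between them uses exactly one matching edge. So one of them has its partner in the component of the other. Suppose that $y_1,y_2\in Y$ and $x\in X$ lie in distinct components $C_1$, $C_2$ and $C_3$. Applying this observation to the three pairs, we may assume by symmetry that $y_1'\in C_3$, $x'\in C_2$ and $y_2'\in C_1$. But then it fails for the pair $y_1',y_2$. So $Y$ lies in a single component, and we are in the second case. Call the vertices of the other components \emph{outer}. They all lie in $N(p)$.

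Let $x$ be outer and let $x^*$ be its unique neighbour in $N(p)$. If the common neighbour of $x$ and some $y\in Y$ is not $x'$, then it is in the component of $x$, so it is $x^*$, and $y=(x^*)'$. Hence $x'$ exists and is adjacent to all of $Y$ except possibly $(x^*)'$. Call $x$ \emph{exceptional} if this exception occurs. Then $x'\neq x^*$, and so $x'\in Y$. Since $|Y|\geq2$, at most one outer vertex is not exceptional. If $p$ had a loop, we would have $x^*=p\notin X$ for every outer $x$, contradicting $c\geq3$. So $p$ has no loop, and we may assume that $c\geq4$.

There are now at least three outer vertices, and any two of their partners have only one common neighbour. Hence $|Y|\leq3$, and if $|Y|=3$ then every outer vertex is exceptional. At most $|Y|$ vertices are exceptional, so there are exactly three outer vertices, each forming a component, and $c=4$. Each exceptional $x$ then has $x^*=x$. So each of the three partners is adjacent to every other vertex of $Y$, and at least two of them are in $Y$. They therefore form a triangle, whose edges are in $K$. This gives $|K|\geq|X|-3$.
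\end{proof}

We also use the following fact from \cite{HMY1}: two nonadjacent vertices $x$ and $y$ of a polarity graph are joined by at least $q-1$ edge-disjoint paths of length three. To see this, restore the loops. There are then $q+1$ walks $xcc'y$, each determined by either one of $c$ and $c'$. At most two of them use a loop, because distinct looped vertices are never adjacent.

\begin{proof}[{\bf Proof of Theorem \ref{Stab}}]
Let $G$ satisfy the hypotheses, so that $r=0$ and $f(V)\leq3q-5$. Apply Lemma \ref{Map}, and note that $H$ has $q^2+q+1+u-s$ vertices. By Lemmas \ref{Loops} and \ref{Map}(a), either $(s,u)=(0,0)$ and $w\leq q+o(q)$, or $(s,u)\in\{(1,1),(0,2),(0,3)\}$ and $w=o(q)$. In the cases $(0,2)$ and $(0,3)$, Lemmas \ref{Loops} and \ref{Map}(c) give $f(V)\geq3q-3$, a contradiction. So $s=u$, and $H$ without its loops is a polarity graph. In particular $e(H)\leq\frac12q(q+1)^2$.

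We claim that $G-z$ embeds in $H-p$ for some vertices $z$ and $p$. If $s=1$, this is Lemma \ref{Map}(b). If $s=0$, identify $V$ with $V(H)$, call an edge of $G$ \emph{foreign} if it is not in $H$, and call a non-loop edge of $H$ \emph{missing} if it is not in $G$. There are at most $q+o(q)$ missing edges. For each foreign edge $xy$, at least $q-1$ of them lie on paths of length three in $H$ from $x$ to $y$. If there is no foreign edge we are done, and if there is exactly one then $e(G)\leq e(H)-q+2$, contrary to hypothesis.

So consider any two foreign edges. Their two systems of paths share $q-o(q)$ missing edges. The paths for $xy$ consist of edges at $x$, edges at $y$, and middle edges joining $N_H(x)$ to $N_H(y)$, and each vertex is in at most two of the middle edges. By linearity, the two systems share only $O(1)$ edges apart from those at a common end of the two foreign edges. Hence there is such a common end, and it is in $q-o(q)$ missing edges. Only one vertex can have this property. It lies in every foreign edge, and the claim follows.

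Identify the vertices of $G-z$ with those of $H-p$. Let $X=N_G(z)$, and let $K$ be the set of non-loop edges of $H-p$ that are not in $G-z$. The vertex $p$ is in $q$ non-loop edges if it has a loop, and in $q+1$ otherwise. So, if $X\not\subseteq N_H(p)$, Lemma \ref{Attach} gives $e(G)\leq e(H)-q+2$, again contrary to hypothesis. Thus $X\subseteq N_H(p)$, and sending $z$ to $p$ embeds $G$ in $H$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Super}}]
Suppose that $G$ has at most $q-2$ cycles of length $4$. After an edge is deleted from each of them, Theorem \ref{Stab} shows that what remains lies in a polarity graph $\Pi$. Let $k$ be the number of edges of $G$ outside $\Pi$. Then $1\leq k\leq q-2$, and at most $k-1$ edges of $\Pi$ are not in $G$. So each of the $k$ edges is in at least $q-k$ cycles of length $4$ in $G$ whose other edges are in $\Pi$. This gives $k(q-k)\geq q-1$ cycles, a contradiction.
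\end{proof}

To see that these theorems are best possible for a prime power $q$, take a polarity graph $\Pi$ with $\frac12q(q+1)^2$ edges and two of its vertices $p$ and $x$ of degree $q$. Joining $p$ to $x$ creates exactly $q-1$ cycles of length $4$. Now choose a neighbour $y$ of $x$ that is not adjacent to $p$. The vertices $x$ and $y$ have no common neighbour in $\Pi$, so deleting $p$ and joining a new vertex to $x$ and $y$ gives a $C_4$-free graph with $\frac12q(q+1)^2-q+2$ edges. It lies in no polarity graph of order $q$, because $y$ has degree $q+2$.

\section{Some exact Tur\'an numbers}\label{exactSec}

The same lemmas determine the Tur\'an numbers on either side of $q^2+q+1$. The first value below was asked about by Lazebnik, and was obtained for powers of $2$ by Firke, Kosek, Nash and Williford \cite{FKNW}. The second is attained by adding a vertex to a polarity graph, as was suggested in \cite{FS}. The upper bound for it given in \cite{MY} is $\frac12q(q+1)^2+q+1$.

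\begin{theorem}\label{Exact}
Let $q$ be a sufficiently large prime power such that $q-1$ is not a square. Then
$$\ex(q^2+q,C_4)=\tfrac12q(q+1)^2-q\qquad\mbox{and}\qquad\ex(q^2+q+2,C_4)=\tfrac12q(q+1)^2+2.$$
\end{theorem}

\begin{proof}
For the lower bounds, take $\Pi$ as above and either delete $p$ or join a new vertex to $x$ and $y$.

Suppose that a $C_4$-free graph on $q^2+q$ vertices exceeds the first value. By the friendship theorem \cite{ERS} it has two vertices with no common neighbour. Joining a new vertex to them gives a graph that lies in a polarity graph by Theorem \ref{Stab}. But deleting a vertex from a polarity graph leaves at most $\frac12q(q+1)^2-q$ edges, a contradiction.

Suppose that a $C_4$-free graph $G$ on $q^2+q+2$ vertices exceeds the second value. Then $r=1$ and $f(V)\leq2q-4$. By Lemmas \ref{Loops} and \ref{Map}(a), $(s,u)\in\{(1,0),(0,1),(0,2)\}$ and $w=o(q)$. If $s=0$, then Lemmas \ref{Loops} and \ref{Map}(c) give $f(V)\geq2q-1$. If $s=1$, then by Lemma \ref{Map}(b) deleting a vertex from $G$ leaves a subgraph of a polarity graph, and Lemma \ref{Attach} gives $e(G)\leq\frac12q(q+1)^2+2$. Both are contradictions.
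\end{proof}

\section{Conclusion}

We have assumed that $q$ is ordinary only in order to apply Lemma \ref{Loops}. Among large prime powers, this leaves out those of the form $x^2+1$, for which we cannot exclude a $(q+1)$-regular linear graph whose leave is a perfect matching. The results of \cite{HMY1,HMY2} also cover even integers that are not ordinary, and ours do not. We have made no attempt to estimate how large $q$ must be. More generally, Theorem \ref{Complete} ties the study of $C_4$-free graphs within $O(q)$ edges of F\"uredi's bound to that of regular linear graphs with bounded $r$. An analogue of Lemma \ref{Loops} for $r\geq3$ would be the natural next step.

\end{document}
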